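\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fm}{\mathsf F}
\newcommand{\Dm}{\mathsf D}
\newcommand{\kk}{\mathbf k}
\newcommand{\Zh}{\widehat Z}

\title{Asymptotic enumeration of sparse Hamiltonian graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count the labelled Hamiltonian graphs with $n$ vertices and $m=O(n)$ edges to within a factor $1+o(1)$, whenever the average degree $2m/n$ stays away from $5/2$. The formula changes its form at this value. Above $5/2$, we show that three obstructions, all exposed by repeatedly forcing the edges at vertices of degree two, almost always decide Hamiltonicity, even though only an exponentially small proportion of graphs avoid them. In the same range we count the graphs with a $2$-factor, and find the limiting proportion of these that are Hamiltonian.
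\end{abstract}

\section{Introduction}

An $(n,m)$-graph is a simple graph on $\{1,\dots,n\}$ with $m$ edges. When $m=O(n)$, the basic spanning properties hold for only an exponentially small proportion of these graphs, so threshold theorems do not say how many graphs have them. For connectivity the answer is nevertheless known. Bender, Canfield and McKay~\cite{BCM} counted connected $(n,m)$-graphs asymptotically. Pittel and Wormald~\cite{PW} counted those of given minimum degree, which also deals with $k$-connected graphs for $k\ge3$. Kemkes, Sato and Wormald~\cite{KSW} settled the remaining case $k=2$, and suggested that their plan might be useful for other properties.

We consider the classical strengthening of $2$-connectedness. The enumeration of Hamiltonian graphs is among the unsolved problems of Harary and Palmer~\cite{HP}. Wright~\cite{Wr} studied when almost all $(n,m)$-graphs are Hamiltonian, and Koml\'os and Szemer\'edi~\cite{KS} found the limiting probability for $m\sim\frac12n\log n$. Bollob\'as, Fenner and Frieze~\cite{BFF} showed that minimum degree $2$ almost always suffices down to about $\frac16n\log n$ edges. With~\cite{PW}, this gives an asymptotic formula in that range. Alon and Krivelevich~\cite{AK} found the asymptotic probability that a binomial random graph is \emph{not} Hamiltonian, at all densities. None of these results estimates the number of Hamiltonian graphs with linearly many edges. Here we obtain an asymptotic formula for it.

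There are two difficulties that do not arise for connectivity. First, Hamiltonian graphs are exponentially rare even among sparse $2$-connected graphs. A vertex of degree $2$ forces two edges, two forced edges at a vertex exclude the other edges there, and this can continue to any depth. We must count the graphs on which this reduction never reaches a contradiction, and find where it typically stops. Second, we must prove that what is left, which we call the remnant, can almost always be completed to a Hamilton cycle. Remnants can be very sparse. For comparison, Anastos and Frieze~\cite{AF} prove Hamiltonicity of random graphs of minimum degree $3$ when there are at least $2.66n$ edges. We deal with both difficulties using one inequality, Lemma~\ref{lem:sub}, which says that the reduction is subcritical on a random remnant of any composition.

Several ideas come from earlier work. The reduction is of Karp--Sipser type~\cite{KaS}. It was studied on graphs with a planted factor by Sicuro and Zdeborov\'a~\cite{SZ} and by Gaudio, Sandon, Xu and Yang~\cite{GSXY}, whose recovery threshold corresponds to our $5/2$. Planting weights a graph by its number of factors, and above the threshold this is far from the uniform distribution. Counting graphs through their messages follows the treatment of the $k$-core by Coja-Oghlan, Cooley, Kang and Skubch~\cite{CCKS}, and the function $\Psi$ below has the form familiar from survey propagation~\cite{MPZ}. Isolated odd cycles are the obstruction to perfect matchings at minimum degree $2$ found by Frieze and Pittel~\cite{FP}; see Anastos~\cite{An} for $k$-factors. Closing two alternating trees with a reserved edge is a device of~\cite{DWXY,GSXY}. Random matchings which complete Hamilton cycles were studied by Kim and Wormald~\cite{KW}.

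Section~\ref{sec:low} treats average degree below $5/2$. Sections~\ref{sec:size} and~\ref{sec:count} count the graphs that survive the reduction, and Section~\ref{sec:ham} finds Hamilton cycles in them. These are combined in Section~\ref{sec:proof}. The last section concerns $2$-factors.

\section{Main results}

Let $H(n,m)$ be the number of Hamiltonian $(n,m)$-graphs. Put $f_k(x)=\sum_{j\ge k}x^j/j!$ and
\[
Z(s,g,t)=e^t\bigl(e^g(1+s+s^2/2)-1-s-g\bigr),\qquad Q(s,g,t)=(s+g+t)^2-2st .
\]
For $\gamma>0$, let $\beta$ be the positive root of the quadratic equation
\begin{equation}\label{beta}
f_1(\gamma)\beta^2+(f_1(\gamma)-2\gamma)\beta=\gamma^2,
\end{equation}
and set
\[
\kappa=1+\frac\gamma\beta,\qquad \nu=\frac{\beta^2e^\gamma}{2\kappa},\qquad \rho=\frac\beta\kappa,\qquad q=\gamma+\nu .
\]
Written without arguments, $Z$ and $Q$ denote the values at $(\beta,\gamma,\nu)$. Finally, define
\[
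c=c(\gamma)=Q/q,\qquad \Psi(s,g,t)=\log Z(s,g,t)-\frac c2\log Q(s,g,t),\qquad
\Delta=-cq^3\det\nabla^2\Psi(\beta,\gamma,\nu).
\]
We will see that $\Delta>0$, that $2\nu<1$ and $\rho<1$, and that $c(\gamma)$ is an increasing bijection from $(0,\infty)$ onto $(5/2,\infty)$.

\begin{thm}\label{thm:main}
Suppose that $2m/n$ lies in a compact subset of $(5/2,\infty)$, and define $\gamma$ by $c(\gamma)=2m/n$. Then
\[
H(n,m)\sim(2m-1)!!\,\frac{Z^n}{Q^m\sqrt{2\pi n\Delta}}
\sqrt{\frac{(1-2\nu)f_2(\gamma)}{\beta\kappa^2}}\left(\frac{1-\rho}{1+\rho}\right)^{1/4}
\exp\left(\frac{\rho-\beta-\gamma-\nu}2-\frac Q4\right).
\]
\end{thm}

For $2\le c<5/2$ we need a different constant. A \emph{$k$-gadget} on a circle consists of $k$ infinitesimal arcs, with independent uniform positions and orientations, and $k$ chords joining the head of each arc to the tail of the next, cyclically. For each $k\ge2$, independently, place a Poisson number of $k$-gadgets with mean $(2c-4)^k/(2k)$. Let $h_c\ge1$ be the number of sets of gadgets for which replacing the arcs by the chords leaves a single closed curve.

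\begin{thm}\label{thm:low}
If $c=2m/n$ lies in a compact subset of $[2,5/2)$, then
\[
H(n,m)\sim\frac{(n-1)!}2\binom{\binom n2-n}{m-n}\,\mathbb E(1/h_c).
\]
\end{thm}

The proof of Theorem~\ref{thm:main} also identifies the graphs being counted. The terms in the next statement are defined in Section~\ref{sec:prelim}.

\begin{thm}\label{thm:structure}
In the range of Theorem~\ref{thm:main}, consider the $(n,m)$-graphs on which the reduction succeeds, the forced edges contain no cycle, and the remnant has no isolated odd cycle. The symmetric difference between this set and the set of Hamiltonian $(n,m)$-graphs has size $o(H(n,m))$.
\end{thm}

We do not treat $2m/n\to5/2$ or $m/n\to\infty$.

\section{Background and preliminary results}\label{sec:prelim}

We write a.a.s.\ for ``with probability $1-o(1)$''. By passing to subsequences, we may assume that $2m/n$ converges.

\subsection{Pairings and the reduction}

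A \emph{pairing} has $d_v$ points at each vertex $v$, where $\sum d_v=2m$, and a perfect matching of the points. We allow all degree sequences and give a pairing the \emph{weight} $1/\prod d_v!$. The pairings of a given simple graph have total weight $1$. Choosing a pairing in proportion to its weight gives the same pseudograph distribution as choosing a uniform sequence of $m$ ordered pairs of vertices.

During the \emph{reduction}, each vertex has a \emph{demand} $b$, initially $2$, and a number $d$ of undecided points. It is \emph{open} if $0<b<d$. Otherwise its undecided points are \emph{$\Fm$-pending} if $d=b$, and \emph{$\Dm$-pending} if $b=0$. There are two kinds of step.
\begin{itemize}
\item An $\Fm$-step exposes the partner of an $\Fm$-pending point, declares the edge \emph{forced}, and lowers the demand at each end.
\item A $\Dm$-step exposes the partner of a $\Dm$-pending point and declares the edge \emph{deleted}.
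\end{itemize}
The reduction \emph{fails} if some initial degree is less than $2$, or if a step finds an $\Fm$-pending point paired with a $\Dm$-pending point. We work in alternate \emph{rounds}, processing all $\Fm$-pending points in a fixed order, then all $\Dm$-pending points, and so on.

A pairing is \emph{admissible} if the reduction succeeds. The open vertices, with their demands and undecided edges, then form the \emph{remnant}. A \emph{factor} of the remnant is a set of edges with degree $b$ at each vertex of demand $b$. By induction, a pairing with a $2$-factor is admissible, and its $2$-factors are the unions of the forced edges with the factors of the remnant. An \emph{isolated cycle} is a component which is a cycle. Its vertices have demand $1$, so it has no factor if it is odd.

\subsection{Messages}

We need a description of the outcome that does not refer to time. Each point may send a message to its partner. Starting with no messages, apply these rules for as long as possible:
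\begin{itemize}
\item a point sends $\Fm$ if all but at most one of the other points at its vertex receive $\Dm$;
\item a point sends $\Dm$ if at least two other points at its vertex receive $\Fm$.
\end{itemize}
We use seven \emph{classes} of points, whose names also serve as variables. A point of class $g$ sends and receives nothing. The classes $s,a,\phi$ consist of the points which only receive $\Fm$, only send $\Fm$, or do both. The classes $t,u,\psi$ are defined in the same way for $\Dm$. The partner of a point of class $h$ has class $\bar h$, where the bar exchanges $s$ with $a$ and $t$ with $u$, and fixes $g,\phi,\psi$. An edge is \emph{single} if it carries one message and \emph{double} if it carries two. Put
\begin{equation}\label{Zhat}
\Zh=e^t\bigl(f_3(g)+sf_2(g)+a^2/2+a\phi\bigr)+e^\psi\bigl(\phi^2/2+s^2f_1(u)/2\bigr).
\end{equation}
A \emph{labelling} assigns classes to the points, consistently on pairs, so that the classes at each vertex form a monomial of $\Zh$. At a vertex, each $\Fm$ sent \emph{depends} on each $\Dm$ received, and each $\Dm$ sent depends on each $\Fm$ received. The labelling is \emph{acyclic} if dependence has no directed cycle.

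\begin{lem}\label{lem:label}
A pairing is admissible if and only if it has an acyclic labelling. This labelling is unique. The forced edges are those carrying $\Fm$, and the deleted edges are those carrying $\Dm$.
\end{lem}

\begin{proof}
By induction on the steps, every pending point sends the corresponding message under the two rules. Suppose that the reduction succeeds. At the end, each vertex is open or has two forced points and all others deleted. Induction on the rules then shows that $\Fm$ is sent only on forced edges and $\Dm$ only on deleted edges.

Thus at most two points of a vertex receive $\Fm$, and at least two do not receive $\Dm$. If neither bound is attained, the vertex is described by $e^t(f_3+sf_2)$. If only the second is attained, it is described by $e^t(a^2/2+a\phi)$; if both are, by $e^\psi\phi^2/2$; and if only the first is, by $e^\psi s^2f_1(u)/2$. So the messages form a labelling. It is acyclic because each message is generated after those it depends on.

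Conversely, any labelling is closed under the rules, and each of its messages follows from those it depends on. An acyclic labelling is therefore exactly the generated set. No edge carries both $\Fm$ and $\Dm$, so the reduction cannot fail.
\end{proof}

\subsection{Identities and an inequality}

For $g>0$ and $s\ge0$, let $\kappa(s,g)=(f_2(g)+sf_1(g))/g$. Equation~\eqref{beta} says that $\kappa=\kappa(\beta,\gamma)$.

\begin{lem}\label{lem:sub}
We have $\kappa(s,g)^2>s(s+g)e^g$.
\end{lem}

\begin{proof}
By Jensen's inequality, $f_2(g)=g^2\int_0^1(1-y)e^{gy}\,dy>\frac12g^2e^{g/3}$. Comparing power series gives $\sinh y\ge y\cosh(y/3)$, whence $f_1(g)\ge\frac12g(e^{g/3}+e^{2g/3})$. So
\[
\kappa(s,g)>\tfrac12\bigl((s+g)e^{g/3}+se^{2g/3}\bigr)\ge\sqrt{s(s+g)e^g}.\qedhere
\]
\end{proof}

In particular $\rho^2<2\nu<1$.

Let $U$ be the subspace $\{a=u=g,\ \phi=s,\ \psi=t\}$. On $U$, the functions $\Zh$ and $\sum_hx_hx_{\bar h}$ reduce to $Z(s,g,t)$ and $Q(s,g,t)$. Let $x^*\in U$ be the point with $(s,g,t)=(\beta,\gamma,\nu)$. Differentiating~\eqref{Zhat} gives
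\begin{equation}\label{stat}
\partial_h\Zh(x^*)=\kappa e^\nu x^*_{\bar h},\qquad Z=\kappa e^\nu q .
\end{equation}
Hence $\Psi$ is stationary at $(\beta,\gamma,\nu)$. Denote its value there by $\Psi_*$.

Choose a monomial of $\Zh$ in proportion to its contribution at $x^*$. By~\eqref{stat}, the mean number of points of class $h$ is $\mu_h=x^*_hx^*_{\bar h}/q$, and $\sum\mu_h=c$. Every monomial has degree at least $2$, and degree at most $2$ in $s,a,\phi$. Neither bound is always attained, so
\begin{equation}\label{two}
c>2,\qquad(\beta^2+2\beta\gamma)/Q<2/c .
\end{equation}

\section{The case $c<5/2$}\label{sec:low}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Let $G$ consist of a fixed $n$-cycle $C$ and $m-n$ uniformly chosen chords, and let $h(G)$ be its number of Hamilton cycles. Counting pairs of a graph and one of its Hamilton cycles gives
\[
H(n,m)=\frac{(n-1)!}2\binom{\binom n2-n}{m-n}\,\mathbb E(1/h(G)).
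\]
It suffices to show that $h(G)$ converges in distribution to $h_c$.

Any Hamilton cycle differs from $C$ by edge-disjoint closed trails alternating between $C$ and the chords. A given chord is present with probability $(c-2+o(1))/n$. Fix $\vartheta$ with $2c-4<\vartheta<1$. The expected number of alternating paths with $k$ chords is $O(n\vartheta^k)$, so a.a.s.\ all have length $O(\log n)$.

Suppose that a closed alternating trail is not a cycle, or that two alternating cycles meet. Then $G$ contains a tree made from at most two alternating paths, together with two further edges on its vertices. In the first case, take a maximal stretch of the trail without repeated vertices, and the edges before and after it. (This is the bicycle argument of Chv\'atal and Reed~\cite{CR}.) Each further edge costs a factor $O(k^2/n)$, whether it is a chord or an adjacency on $C$. The probability is therefore $O(n^{-1}\sum_k k^{O(1)}\vartheta^k)=o(1)$.

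So a.a.s.\ the closed alternating trails are disjoint cycles. There are asymptotically $(2n)^k/(2k)$ possible alternating cycles with $k\ge2$ chords. By the method of moments, the numbers present are asymptotically independent Poisson variables with means $(2c-4)^k/(2k)$. Those with $k>\ell$ have expected number $O(\vartheta^\ell)$. By symmetry, the cyclic order and orientations of the edges of $C$ involved are asymptotically uniform. This is the gadget model.
\end{proof}

\section{The case $c>5/2$: where the reduction stops}\label{sec:size}

Fix $\gamma>0$ and suppose that $2m/n\to c=c(\gamma)$. Call a family of pairings \emph{negligible} if its weight is at most $(2m/e)^me^{n\Psi_*-\Omega(n)}$, and \emph{heavy} if its weight is at least $(2m/e)^me^{n\Psi_*-o(n)}$. After $i$ $\Fm$-steps and $j$ $\Dm$-steps, the \emph{position} of the reduction is $\xi=(i/m,j/m)$. Put
\[
\xi_*=(\beta^2+2\beta\gamma,\ \nu^2+2\nu\gamma)/Q .
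\]

\begin{prop}\label{prop:stop}
For each $\eps>0$, the admissible pairings whose final position satisfies $|\xi-\xi_*|>\eps$ are negligible. Moreover, there is $C>0$ such that those with a given final position $\xi$ near $\xi_*$ have weight at most $(2m/e)^m\exp\bigl(n(\Psi_*-C|\xi-\xi_*|^2+o(1))\bigr)$.
\end{prop}

\subsection{A family of upper bounds}

For nonnegative $s,t,a,u,g$, put $X=as+s^2/2$, $Y=ut+t^2/2$, $Q'=g^2+2X+2Y$, and
\[
Z_2=e^t\bigl(f_3(g)+sf_2(g)+a^2/2+as\bigr)+s^2e^{t+u}/2 .
\]

\begin{lem}\label{lem:bound}
The admissible pairings with final position $\xi=(2X,2Y)/Q'$ have weight at most $n^{O(1)}(2m/e)^mZ_2^n/Q'^m$. If $a,u\ge g$, the same bound holds for the pairings whose reduction reaches this position without failing.
\end{lem}

\begin{proof}
Let $Z_1=\partial_sZ_2$ and $Z_0=\partial_sZ_1=e^{t+u}$. Let $W_{b,d}$ be $d!$ times the homogeneous part of degree $d$ in $Z_b$. These polynomials have nonnegative coefficients and vanish for $d<b$. With $W_{-1,d}=0$, they satisfy
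\[
W_{b,b}=(a+s)^b,\quad W_{0,d}=(u+t)^d,\quad\partial_sW_{b,d}=dW_{b-1,d-1},\quad\partial_tW_{b,d}=dW_{b,d-1}.
\]
Also $W_{b,d}=g^d$ at $s=t=0$ if $0<b<d$. For a state $\sigma$ of the reduction, put $\Phi_\sigma(s,t)=\prod_vW_{b_v,d_v}$. We claim that, for all $i,j$,
\begin{equation}\label{key}
\Phi_\sigma(s,t)\ge\frac{X^i}{i!}\frac{Y^j}{j!}\sum\Phi_{\sigma'}(0,0).
\end{equation}
The sum is over runs from $\sigma$ with $i$ $\Fm$-steps, $j$ $\Dm$-steps and no failure, and $\sigma'$ is the state reached.

This is clear if $i=j=0$. Otherwise suppose that the first step is an $\Fm$-step, the other case being the same. We may assume $i\ge1$. Removing the chosen pending point writes $\Phi_\sigma=(a+s)\Phi^-$. By the displayed rules, $\partial_s\Phi^-=\sum\Phi_{\sigma_1}$, summed over the partners which do not cause failure. Therefore
\[
\Phi_\sigma(s,t)\ge\int_0^s(a+y)\sum\Phi_{\sigma_1}(y,t)\,dy .
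\]
Since $dX/ds=a+s$, induction gives~\eqref{key}.

Each run extends to $(2m_0-1)!!$ pairings, where $m_0=m-i-j$. We have $\Phi_{\sigma'}(0,0)\ge g^{2m_0}$ if no point is pending, and also if $a,u\ge g$. Over all initial degree sequences, $\sum\Phi_\sigma/\prod d_v!\le Z_2^n$. So the weight is at most
\[
Z_2^n\,\frac{(2m_0-1)!!\,i!\,j!}{g^{2m_0}X^iY^j}.
\]
Now apply Stirling's formula, with $(g^2/2,X,Y)=(Q'/2m)(m_0,i,j)$.
\end{proof}

Call a position \emph{excluded} if it equals $(2X,2Y)/Q'$ for parameters with $\log Z_2-\frac c2\log Q'<\Psi_*$. Call it \emph{blocked} if we can also take $a,u\ge g$. Both properties persist in a neighbourhood, with a uniform gap. Indeed, we can keep $Q'$ fixed, adjust $g$, raise $a$ and $u$ to $g$ in the blocked case if necessary, and solve for $s$ and $t$.

\subsection{Choosing the parameters}

\begin{proof}[Proof of Proposition~\ref{prop:stop}]
Let the pair $(s_0,r)$ move linearly from $(0,0)$ to $(\beta,0)$, and then to $(\beta,q)$. Given this pair and $a,u$, take
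\begin{equation}\label{family}
s=s_0+r-a,\qquad t=q-u,\qquad g^2=a^2+u^2-r^2 .
\end{equation}
Then $Q'=s_0^2+2s_0r+q^2$ does not depend on $a$ or $u$, and
\[
\xi=\bigl((s_0+r)^2-a^2,\ q^2-u^2\bigr)/Q'.
\]
Write $Z_2=e^qR(a,u)$. The positions given by $a=u=r$ form a curve, which we call the \emph{ridge}. It joins the two axes, with $\xi_1$ strictly increasing and $\xi_2$ strictly decreasing. It passes through $\xi_*$ when $(s_0,r)=(\beta,\gamma)$.

\smallskip
\emph{Points on the ridge.} We show that all of these except $\xi_*$ are blocked. Here $a=u=g$, and the exponent is $q+\log R-\frac c2\log Q'$. By~\eqref{two}, $\xi_1<2/c$ on the part of the ridge up to $\xi_*$. On the first segment $R=s_0^2/2$, and this inequality says exactly that the exponent increases with $s_0$.

On the second segment, put $p=\beta+r$. Then $R=\beta^2/2+\int_0^r(\beta+y)e^{-y}\,dy$, and the derivative of the exponent has the sign of
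\[
D(r)=pe^{-r}Q'-c\beta R .
\]
Suppose that $p\le1$ and $r\le\gamma$. The integrand is then increasing, so $R\le pe^{-r}(\beta/2+r)$, and $\xi_1<2/c$ gives $D(r)>0$. Since $D(\gamma)=0$, we have $\beta+\gamma>1$. For $p\ge1$,
\[
D'(r)=e^{-r}\bigl((1-p)Q'-(c-2)\beta p\bigr)<0 .
\]
Thus the exponent has a unique maximum $\Psi_*$ on the ridge, at $r=\gamma$, with negative second derivative.

\smallskip
\emph{Points below the ridge.} We show that these are excluded. Differentiation under~\eqref{family} gives, with $k=\kappa(s,g)$,
\begin{equation}\label{partials}
e^uR_a=s(e^g-e^u)-(g-a)k,\qquad e^uR_u=(g-a)\Bigl(s+\frac{a+g}2\Bigr)-(g-u)k .
\end{equation}
Suppose that $a,u\ge r$ and $(a,u)\ne(r,r)$. Then $g-a$ and $g-u$ are nonnegative and not both zero. If both derivatives were nonnegative, we would have
\[
(g-a)k\le se^g(g-u),\qquad(g-u)k\le(s+g)(g-a),
\]
contrary to Lemma~\ref{lem:sub}. So at least one is negative. In particular, $R_a<0$ on the side $a=r$ and $R_u<0$ on the side $u=r$.

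Fix $\xi$ below the ridge. The ridge points which dominate $\xi$ in both coordinates form a closed arc. Each determines a point $(a,u)\ne(r,r)$, with $a,u\ge r$, representing $\xi$. At one end of the arc $a=r$, and at the other $u=r$. From this point follow the flow
\[
\dot a=\min(R_a,0),\qquad\dot u=\min(R_u,0),
\]
along which $R$ strictly increases. The field is locally Lipschitz and nonzero away from the corner $(r,r)$. Hence the flow meets the side $a=r$ transversally, meets the side $u=r$ transversally, or tends to the corner.

The first two outcomes occur on disjoint relatively open subsets of the arc, each containing an end. By connectedness, the third occurs somewhere. There $R(a,u)<R(r,r)$, so the exponent is less than a value on the ridge. Thus $\xi$ is excluded.

\smallskip
\emph{Points near $\xi_*$.} By~\eqref{partials}, $R$ is stationary at $(r,r)$ for $r>0$. At $r=\gamma$ its Hessian is
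\[
e^{-\gamma}\begin{pmatrix}\beta e^\gamma&-\kappa\\-\kappa&\beta+\gamma\end{pmatrix}.
\]
By Lemma~\ref{lem:sub}, this form is negative at some vector $\omega$ with positive entries. Take $(a,u)=(r,r)+y\omega$. For $(r,y)$ near $(\gamma,0)$, the exponent is at most $\Psi_*-C'((r-\gamma)^2+y^2)$, with $C'>0$.

The derivatives of $\xi$ in $r$ and $y$ have signs $(+,-)$ and $(-,-)$, so $(r,y)$ are local coordinates for $\xi$. This proves the second assertion. Points on or above the ridge have $y\le0$, and then $g\le\min(a,u)$. So those near $\xi_*$, other than $\xi_*$, are blocked.

\smallskip
Finally, take a small open disc around $\xi_*$. The positions outside it that are on or below the ridge form a compact excluded set. A reduction which ends above the ridge and outside the disc must cross the ridge outside the disc, or cross the boundary of the disc on or above the ridge. It therefore passes within $O(1/n)$ of a compact blocked set. There are $O(n^2)$ positions, so Lemma~\ref{lem:bound} completes the proof.
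\end{proof}

\section{The case $c>5/2$: counting admissible pairings}\label{sec:count}

Let $\kk=(k_h)$ list the class sizes of a labelling. The labelled pairings with these sizes have weight
\begin{equation}\label{Nk}
N(\kk)=(k_g-1)!!\,(k_\phi-1)!!\,(k_\psi-1)!!\,k_s!\,k_t!\,[x^{\kk}]\Zh^n .
\end{equation}
The differences of exponent vectors of $\Zh$ generate the lattice $\{k_a+k_\phi\text{ even}\}$. We therefore consider only vectors with $k_h=k_{\bar h}$, $\sum k_h=2m$, and $k_g,k_\phi,k_\psi,k_a$ even.

For $\kk/n$ near $\mu$, choose $x$ near $x^*$ so that a random monomial of $\Zh(x)$ has mean exponent $\kk/n$. A random labelled pairing is obtained by choosing independent monomials for the vertices, conditioning on their total, and matching the classes uniformly. The conditioning event has probability $\Theta(n^{-7/2})$, by the local limit theorem. So a.a.s.\ all degrees are at most $\log n$, and the empirical moments are asymptotic to their expectations.

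\subsection{Short cycles}

Call a labelled pairing \emph{clean} if it is acyclic and simple, has no cycle of forced edges, and has no isolated odd cycle in its remnant.

\begin{lem}\label{lem:cycles}
For $\kk/n$ near $\mu$, the probability of being acyclic is bounded away from $0$. For some $\vartheta<1$ and each fixed $\ell$, the expected number of edges on dependence walks of length $\ell$ is $O(\vartheta^\ell n)+o(n)$. If $\kk/n\to\mu$, the probability of being clean tends to
\[
(1-2\nu)\sqrt{\frac{(1-\rho^2)f_2(\gamma)}{\beta\kappa^2}}\left(\frac{1-\rho}{1+\rho}\right)^{1/4}\exp\left(\frac{\rho-\beta-\gamma-\nu}2-\frac Q4\right).
\]
\end{lem}

\begin{proof}
First let $\kk/n\to\mu$. Define $T_{\bar hh'}=\partial_h\partial_{h'}\Zh(x^*)/(\kappa e^\nu)$. In the order $g,s,a,\phi,t,u,\psi$, and with $f_i=f_i(\gamma)$,
\[
\kappa T=\begin{pmatrix}
\kappa^2\beta&f_1&0&0&\kappa\gamma&0&0\\
0&0&1&1&\kappa\beta&0&0\\
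f_1&f_1&0&0&f_2&\beta e^\gamma&\beta f_1\\
0&0&1&1&\gamma&0&\beta\\
0&\beta e^\gamma&0&0&0&\kappa\nu&\kappa\nu\\
\kappa\gamma&f_2&\kappa\beta&\gamma&\kappa\gamma&0&0\\
0&\beta f_1&0&\beta&0&\kappa\nu&\kappa\nu
\end{pmatrix}.
\]
By the usual method of moments for pairings (see~\cite{Wo}), the numbers of cycles with given patterns of classes are asymptotically independent and Poisson. The means for length $\ell$ are the corresponding terms of $\tr(T^\ell)/(2\ell)$. We need four kinds of cycle.

(i) \emph{Loops and parallel edges} have total mean $\frac12\tr T+\frac14\tr T^2$, where
\[
\tr T=\beta+\gamma+\nu+1/\kappa,\qquad\tr T^2=Q+8\nu+2\rho^2+(1+2f_1)/\kappa^2 .
\]

(ii) \emph{Dependence cycles.} By~\eqref{Zhat}, a message depending on a message on a double edge is itself on a double edge. So the edges of a dependence cycle are all single or all double. For length $2\ell$, the two means are $(2\nu)^\ell/\ell$ and $\rho^{2\ell}/(2\ell)$. Those with $\ell=1$ are included in (i). Avoiding the others contributes
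\[
(1-2\nu)e^{2\nu}\sqrt{1-\rho^2}\,e^{\rho^2/2}.
\]

(iii) \emph{Forced cycles} are governed by the submatrix $T_0$ on $s,a,\phi$. Its nonzero eigenvalues have sum $1/\kappa$ and product $-f_1/\kappa^2$. Thus $\det(I-T_0)=f_2/(\beta\kappa^2)>0$, and its spectral radius is less than $1$. Avoiding those of length at least $3$ contributes
\begin{equation}\label{forced}
\sqrt{\frac{f_2(\gamma)}{\beta\kappa^2}}\exp\left(\frac1{2\kappa}+\frac{1+2f_1(\gamma)}{4\kappa^2}\right).
\end{equation}

(iv) \emph{Isolated cycles} use only vertices from the term $e^tsg^2/2$, and have mean $\rho^\ell/(2\ell)$. Avoiding the odd ones of length at least $3$ contributes $((1-\rho)/(1+\rho))^{1/4}e^{\rho/2}$.

The product of the four contributions is the stated limit. It remains to justify ignoring long cycles and closed dependence walks that are not cycles.

In (ii)--(iv), the transfer matrices have spectral radius less than $1$. So the expected numbers of the relevant paths and cycles of length $\ell\le\delta n$ are $O(n\vartheta^\ell)$ and $O(\vartheta^\ell)$, for suitable $\delta>0$ and $\vartheta<1$. This disposes of long cycles. It also gives the statement about walks, since only $o(n)$ edges lie near a short cycle.

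Suppose that a directed cycle of messages is not a cycle of the pseudograph. A maximal stretch of it without repeated vertices has two distinct further edges on its vertices. As in Section~\ref{sec:low}, this has probability $n^{-1+o(1)}$. All these estimates persist for $\kk/n$ near $\mu$, by continuity, and give the first assertion.
\end{proof}

\subsection{Typical class sizes}

Proposition~\ref{prop:stop} does not distinguish single edges from double edges. We now do so.

\begin{lem}\label{lem:typical}
For each $\eps>0$, the admissible pairings with $|\kk/n-\mu|>\eps$ are negligible.
\end{lem}

\begin{proof}
After $k$ rounds, the \emph{record} of a point states whether its edge is decided, in which round, and which of the two ends were pending when that round began. The \emph{profile} is the empirical distribution, over vertices, of the multisets of records.

\smallskip
\emph{The profile is concentrated.} We claim that for fixed $k$ there is a distribution $\pi_k$ such that the admissible pairings with profile at least a fixed distance from $\pi_k$ are negligible. Otherwise, by Proposition~\ref{prop:stop}, there is along a subsequence a heavy family of exceptions with one final position $(i,j)/m\to\xi_*$.

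Use the notation of Lemma~\ref{lem:bound}, with $a=u=g=\gamma$, and put $\theta=Q/(2m)$. For a partial run with $i'$ and $j'$ steps, define $s,t$ by $X=\theta(i-i')$ and $Y=\theta(j-j')$. Give the run the \emph{mass}
\[
\Phi_\sigma(s,t)(e\theta)^{i'+j'}\Big/\prod d_v!,
\]
where the $d_v$ are the initial degrees. By~\eqref{key}, its extensions in our family have weight at most $(e\theta)^{-m}e^{o(n)}$ times its mass. It suffices to show that the total mass after $k$ rounds is at most $Z^ne^{o(n)}$, and that atypical profiles have exponentially smaller mass than this.

Initially $(s,t)\to(\beta,\nu)$, and the mass is a product measure on degrees, of total $Z^ne^{o(n)}$. Hoeffding's inequality gives the claim for $k=0$. The limiting mean degree is $c$, so typical degree sequences are uniformly integrable.

Consider an $\Fm$-round; a $\Dm$-round is the same. Suppose that it starts with $P$ pending points and finds $z$ pairs within them. The other $P-2z$ are paired with a set $A$ of points at open vertices. The parameter $s$ falls by some $\zeta$, where $\theta(P-z)=p\zeta-\zeta^2/2$ and $p=\gamma+s$.

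Write $\Phi_\sigma=p^P\Phi^\circ$. Taylor's formula gives
\[
\Phi^\circ(s,t)=\sum_A\zeta^{|A|}\Phi_A(s-\zeta,t),
\]
where $\Phi_A$ belongs to the state after $A$ is forced, and is zero in case of failure. The normalised terms are a probability distribution on $A$, independent over vertices. Each $A$ arises from $P!/(2^zz!)$ outcomes. By Stirling's formula, the mass is therefore multiplied by the probability of $A$ and by
\[
\frac{P!\,(e\theta)^{P-z}}{2^zz!\,\zeta^{P-2z}p^P}
=n^{O(1)}\exp\left(\frac{w(p\zeta)-w(\zeta^2/2)}\theta\right).
\]
Here $w(y)=(y+E)\log(1+E/y)$ and $E=\theta P-p\zeta=\theta z-\zeta^2/2$.

If $E\ne0$, then $w$ is strictly decreasing, and $p\zeta>\zeta^2/2$. So the factor is at most $n^{O(1)}$, and is exponentially small unless $E=o(1)$. The limit of $P/n$ thus determines those of $\zeta$ and $z/n$. Hoeffding's inequality, applied to $A$ and to the uniformly chosen $2z$ internally paired points, completes the induction.

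\smallskip
\emph{Local statistics are concentrated.} Given all the records, the decided points are matched uniformly subject to their records, independently of the undecided part. Consider the number of edges whose neighbourhood of fixed radius in the decided graph, with its records, has a given property. Ignore neighbourhoods containing a degree above a large constant, which changes the number by an arbitrarily small multiple of $n$.

The expectation divided by $n$ now has a limit determined by $\pi_k$. A switching of two pairs changes the number by $O(1)$. By Azuma's inequality, as in~\cite[Theorem 2.19]{Wo}, any fixed deviation from the limit occurs only on a negligible family. Such limits can therefore be evaluated in any heavy family. We use the acyclic labelled pairings with $\kk/n\to\mu$, which are heavy by~\eqref{Nk} and Lemma~\ref{lem:cycles}.

\smallskip
\emph{Identifying the classes.} Take $\ell$ large and then $k$ much larger. An edge is \emph{certified double} if both of its messages are generated within $\ell$ parallel applications of the rules. An edge is \emph{certified single} if it begins a path of at most $\ell$ edges such that:
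\begin{itemize}
\item the edges are alternately forced and deleted;
\item each was decided in the first $k$ rounds, with its initial point pending;
\item the last vertex is open after round $k$.
\end{itemize}
Both properties are local in the above sense. If the last vertex belongs to the remnant, then the last edge is single, and so are all the edges of the path, by (ii) in Lemma~\ref{lem:cycles}.

By~\eqref{Zhat}, the message on a single edge either enters the remnant or has a message on another single edge depending on it. So the bound on dependence walks shows that, in a heavy part of the reference family, all but an arbitrarily small proportion of the single and double edges are certified. It also shows that the proportion of edges decided after round $k$ tends to $0$ as $k\to\infty$.

The numbers of certified edges of each kind, and the number decided by round $k$, transfer to all admissible pairings outside a negligible family. So does the total number of decided edges, by Proposition~\ref{prop:stop}. Hence few edges are decided after round $k$. A false certificate lies within distance $\ell$ of such an edge, so there are few false certificates.

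This gives $k_h/n\ge\mu_h-\eps'$ for every $h\ne g$, where $\eps'>0$ is arbitrary. Proposition~\ref{prop:stop} fixes the totals of forced and deleted points, and the lemma follows.
\end{proof}

\subsection{Summing over class sizes}

\begin{lem}\label{lem:sum}
We have $\Delta>0$. Suppose that $2m/n=c(\gamma)$, with $\gamma$ in a compact subset of $(0,\infty)$. For small fixed $\eps>0$,
\[
\sum_{|\kk/n-\mu|\le\eps}N(\kk)\sim\frac{(2m-1)!!\,Z^n}{Q^m\sqrt{2\pi n(1-2\nu)(1-\rho^2)\Delta}},
\]
and asymptotically all of the sum comes from $\kk/n=\mu+o(1)$.
\end{lem}

\begin{proof}
Let $\Sigma$ be the covariance matrix of the exponent of a random monomial at $x^*$, and let $M=\operatorname{diag}(\mu)$. By Stirling's formula and the local limit theorem, $N(\kk)=n^{O(1)}(2m/e)^me^{nS(\kk/n)}$, where
\[
S(y)=\frac12\sum y_h\log\frac{y_h}c+\min_x\Bigl(\log\Zh(x)-\sum y_h\log x_h\Bigr).
\]
We have $S(\mu)=\Psi_*$. Along the space $L=\{z:z_h=z_{\bar h},\ \sum z_h=0\}$, the function $S$ is stationary at $\mu$, with Hessian $\frac12M^{-1}-\Sigma^{-1}$.

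We also need the structure of $T$. Subtracting rows shows that $U$ is invariant. On the quotient, $T$ acts by
\[
(\phi-s,\ \psi-t)\mapsto\rho\,(\psi-t,\ \phi-s)
\]
and, modulo these two coordinates, by
\[
(a-g,\ u-g)\mapsto\bigl(\beta e^\gamma(u-g)/\kappa,\ \beta(a-g)\bigr).
\]
So $I-T$ has determinant $(1-\rho^2)(1-2\nu)\ne0$ on the quotient.

\smallskip
\emph{The Hessian is negative definite on $L$.} By Lemma~\ref{lem:cycles} and Proposition~\ref{prop:stop}, $S(y)\le\Psi_*-C|\xi(y)-\xi_*|^2$ near $\mu$, where $\xi(y)$ is the position determined by the class sizes. So the Hessian is negative semidefinite, and a null vector $z$ does not change $\xi$.

Put $w=\Sigma^{-1}z$ and $\dot x_h=x_h^*w_h$. By~\eqref{stat},
\[
z_h/\mu_h=w_h+(T\dot x)_{\bar h}/x^*_{\bar h}-\mu\cdot w .
\]
Since $z$ is null, $w_h+w_{\bar h}-z_h/\mu_h$ is independent of $h$. Hence $(I-T)\dot x$ is a multiple of $x^*$, and so $\dot x\in U$.

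Also, up to a multiple of $\mu$, the vector $z$ is the derivative of $(x_hx_{\bar h}/q)_h$ in the direction $\dot x$. As $\xi$ does not change, the ratios $g^2:(s+g)^2:(t+g)^2$ are stationary in this direction. Thus $\dot x$ is a multiple of $x^*$, and $z$ is a multiple of $\mu$. Since $z\in L$, we get $z=0$.

\smallskip
\emph{The Gaussian sum.} Use coordinates $z=(nM)^{-1/2}(\kk-n\mu)$. Put $\Sigma_0=M^{-1/2}\Sigma M^{-1/2}$, $\omega=(\sqrt{\mu_h})_h$ and $\Lambda=\mu_g\mu_\phi\mu_\psi\mu_s\mu_t$. Let $A$ be the form $\Sigma_0^{-1}-\frac12I$ on the $5$-dimensional space $\{z_h=z_{\bar h}\}$, and let $A_0$ be its restriction to $\omega^\perp$. For bounded $z$,
\[
N(\kk)\sim\Bigl(\frac{2m}{eQ}\Bigr)^mZ^n\,\frac{2^{5/2}\exp(-z^{\top}Az/2)}{(2\pi n)^{5/2}\sqrt{\Lambda\det\Sigma_0}} .
\]
Without the condition on the total, the permitted $z$ form a lattice of covolume $2^5n^{-5/2}\Lambda^{-1/2}$. Its layers of constant total are $2/\sqrt{cn}$ apart. By Laplace's method, the sum is asymptotic to
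\begin{equation}\label{gauss}
\frac{(2m-1)!!\,Z^n}{Q^m\sqrt{2\pi n\Pi}},\qquad\Pi=16c\det\Sigma_0\det A_0>0 .
\end{equation}

To evaluate $\Pi$, note that $c\det A_0$ is the coefficient of $y$ in $\det(A+y\omega\omega^\top)$. Let $J$ be the matrix of $h\mapsto\bar h$. Put $J_\pm=(I\pm J)/2$ and $B=I-(\Sigma_0-I)J$. Then
\[
\Sigma_0\Bigl((\Sigma_0^{-1}-\tfrac12I+y\omega\omega^\top)J_++J_-\Bigr)
=\bigl(B+2y(2\omega-B\omega)\omega^\top\bigr)\bigl(\tfrac12J_++J_-\bigr).
\]
Taking determinants and using $\omega^\top\omega=c$, we obtain
\[
\Pi=-c\det\Bigl(B-\frac2c\omega\omega^\top\Bigr)=-c\det\Bigl(I-T+\frac{c-2}Q\,x^*(Jx^*)^\top\Bigr).
\]
The last step is transposition and conjugation by $\operatorname{diag}\bigl(\sqrt{x^*_h/x^*_{\bar h}}\bigr)$.

The last matrix agrees with $I-T$ on the quotient by $U$. On $U$, it equals $-qG^{-1}\nabla^2\Psi$ by~\eqref{stat}, where $G$ is the matrix of the quadratic form $Q(s,g,t)$. Since $\det G=-1$, we have $\Pi=(1-\rho^2)(1-2\nu)\Delta$. With~\eqref{gauss}, this proves the lemma.
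\end{proof}

\section{Hamilton cycles in the remnant}\label{sec:ham}

A \emph{random remnant} has $n_1$ vertices of demand $1$ and $n_2$ of demand $2$. Its edges are a uniform sequence of $m'$ ordered pairs, subject to $d>b$ at each vertex. It is \emph{nondegenerate} if $n_1$, $n_2$ and $2m'-2n_1-3n_2$ are all $\Theta(n)$. A remnant is \emph{good} if it has no loop and no isolated odd cycle.

We assume that $n_1$ is even. A perfect matching $\tau$ of the vertices of demand $1$ represents the paths of forced edges.

\begin{prop}\label{prop:ham}
For any $\tau$, a nondegenerate random good remnant a.a.s.\ has a factor $F$ such that $F\cup\tau$ is a single cycle.
\end{prop}

The degrees of a random remnant are independent Poisson variables with a common parameter $g$, truncated to $d>b$ and conditioned on their sum. Choose $g$ so that this sum is the mean, and define $s$ by $n_1/n_2=sf_2(g)/f_3(g)$. In the nondegenerate case, $s$ and $g$ are $\Theta(1)$. With probability $1-O(n^{-3})$, all degrees are at most $\log n$, $\sum_v2^{d_v}=O(n)$, and
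\[
\alpha_1:=\sum_{b_v=1}\frac{d_v(d_v-1)}{2m'}\sim\frac{se^g}{\kappa(s,g)},\qquad
\alpha_2:=\sum_{d_v=b_v+1}\frac{d_v(d_v-1)}{2m'}\sim\frac{s+g}{\kappa(s,g)} .
\]
Lemma~\ref{lem:sub} gives
\begin{equation}\label{subcrit}
\alpha_1\alpha_2\le1-\Omega(1).
\end{equation}
We assume these degree properties throughout. We also put $\eta=\sum_{b_v=2}d_v(d_v-1)/(2m')$.

As in Lemma~\ref{lem:cycles}, loops and isolated odd cycles are asymptotically Poisson with bounded total mean. So goodness has probability bounded away from $0$. Exposing a forest of polylogarithmic size changes this probability by a factor $1+o(1)$.

\subsection{Shrinking a remnant}

We repeatedly perform the following \emph{phase} on a good remnant. Delete the last edge and run the reduction. A point whose edge is decided while the point is not pending is \emph{hit}, and its vertex is \emph{touched}. A \emph{collision} is a hit at a vertex already touched in this phase, or at the $\tau$-partner of one.

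If there is no collision and the new remnant is good, accept the phase. If, in addition, the deleted edge is the only edge decided, call it \emph{spare}.

Otherwise we make a \emph{repair}. Stop at the first collision or, if there was none, choose an isolated odd cycle of the new remnant. Let $\Gamma$ consist of the edges exposed in the phase, the chosen cycle if any, and the $\tau$-edges among their vertices. This graph is connected. Abort unless it has exactly one cycle.

Discard the decisions of the phase. Instead declare each point at a vertex of $\Gamma$ forced or deleted, consistently on the edges of $\Gamma$, so as to meet all demands there without completing its cycle. This is possible for the following reasons.
\begin{itemize}
\item Since $0<b<d$, any one prescribed edge at a vertex can be accommodated. So choices extend along trees.
\item If the cycle contains a $\tau$-edge, delete one of its other edges and extend.
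\item If it has no $\tau$-edge and is even, force alternate edges.
\item If it has no $\tau$-edge and is odd, goodness provides a vertex on it with $b=2$ or $d\ge3$. Force both cycle edges there if $b=2$, and neither if $b=1$. Alternate elsewhere.
\end{itemize}
The unexposed points at $\Gamma$ are now pending. Run the reduction, regarding all vertices of $\Gamma$ as touched. Abort if there is a collision or the result is not good.

After a phase, the forced edges and $\tau$ form paths, which define the new $\tau$. Any solution of the new instance gives one of the old.

\begin{lem}\label{lem:shrink}
Fix a small $\eps>0$. Start with a nondegenerate random good remnant with $m'$ edges, and perform phases until at most $\eps m'$ remain. A.a.s.\ there is no abort, and the result $K$ is nondegenerate, with $\eta=O(\sqrt\eps)$. Given its vertices, demands and number of edges, $K$ is a random good remnant. Moreover, a.a.s.\ $\Omega(n)$ spare edges have both ends in $K$. Given their number, they are uniform pairs of distinct vertices of $K$, independent of each other and of $K$.
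\end{lem}

\begin{proof}
Let the \emph{history} record all decisions, and the ends of all removed edges except the spare ones. Take any good remnant with the current vertices, demands and edge positions. Place each spare edge anywhere between distinct vertices that were open when it was deleted.

The resulting initial remnant is good and has the same history. Indeed, a vertex open at some time is open at all earlier times. An isolated odd cycle at an intermediate time would either still be present or be visible in the history. This proves the statements about distributions.

Consider one phase in a nondegenerate remnant, first without conditioning on goodness. An $\Fm$-step creates on average $\alpha_1+o(1)$ $\Dm$-pending points, and a $\Dm$-step creates $\alpha_2+o(1)$ $\Fm$-pending points. Each creates at most $\log n$. By~\eqref{subcrit} and Azuma's inequality, a reduction started from polylogarithmically many points has polylogarithmic length with probability $1-O(n^{-3})$.

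A new isolated cycle contains a touched vertex. It can be found by following paths of degree $2$ from these vertices, and such paths obey the same bound. So a whole phase examines polylogarithmically many pairs. Each leads to a vertex already seen, or its $\tau$-partner, with probability $n^{-1+o(1)}$. A repair needs one such coincidence, and an abort needs two. Conditioning on goodness costs a constant factor. Thus, while nondegeneracy lasts, a.a.s.\ there are no aborts, and repairs involve $n^{o(1)}$ points in all.

Outside repairs, each hit is asymptotically uniform among the remaining points. Let $\theta$ be the product, over these hits, of $1-1/N$, where $N$ is the number of points then remaining. Each removed edge involves one or two hits. When $ym'$ edges remain, we therefore have $y-o(1)\le\theta\le\sqrt y+o(1)$.

At each hit, the expected number of never-hit $d$-sets of points at a vertex is multiplied by $1-(d+o(1))/N$. Azuma's inequality gives two conclusions. For each fixed $(b,d)$, a proportion $\theta^d+o(1)$ of the original vertices of that kind remain untouched. The number of triples of remaining points at a common vertex is $O(\theta^3n)+o(n)$.

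The first conclusion, for $(b,d)=(1,3)$ and $(2,3)$, maintains nondegeneracy. For $(1,2)$ it shows that $\Omega(\theta^2n)$ points remain. Vertices of demand $2$ have degree at least $3$, so the second conclusion gives $\eta=O(\theta)$. Finally, there are $\Omega(n)$ phases, each has probability $\Omega(1)$ of giving a spare edge, and a spare edge has both ends in $K$ with probability $\Omega(1)$.
\end{proof}

\subsection{Finding a factor}

A \emph{chain} is a path whose internal vertices alternately satisfy $b=1$ and $d=b+1$. A \emph{link} is a chain, or a path whose internal vertices all have demand $2$. The two ends may coincide. A subgraph has \emph{complexity} $k$ if it is obtained from a pseudograph with $k$ edges by replacing each edge with a link. Its \emph{excess} is its number of edges minus its number of vertices.

\begin{lem}\label{lem:links}
Consider a nondegenerate random good remnant with $\eta\le1/2$. A.a.s.\ every link has length $O(\log n)$. There are $C,\delta>0$ such that the expected number of connected subgraphs with at most $\delta n$ edges, complexity $k$ and excess $j$ is at most $C^k(k/n)^j$. For each $\alpha>0$, if $\delta$ is small enough, a.a.s.\ all these subgraphs have $j<\alpha k$.
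\end{lem}

\begin{proof}
By~\eqref{subcrit} and $\eta\le1/2$, the expected number of links of length $\ell$ between two given points is $O(\vartheta^\ell/n)$ for some $\vartheta<1$. This bound is unaffected by prescribing up to $\delta n$ pairs in total. The first assertion follows.

The underlying pseudograph has $h=k-j\le k+1$ vertices. These and their $2k$ points can be chosen in at most $(\sum_v2^{d_v})^h/h!$ ways. The points can be joined in $(2k-1)!!$ ways, and each link contributes $O(1/n)$. As $k^h/h!\le e^k$, the product is at most $C^k(k/n)^j$. The sum over $\alpha k\le j\le k\le\delta n$ is $o(1)$ for small $\delta$.
\end{proof}

\begin{lem}\label{lem:factor}
A nondegenerate random good remnant a.a.s.\ has a factor.
\end{lem}

\begin{proof}
Shrink it to a remnant $K$ with $\eta\le1/2$. It suffices to find a factor of $K$ together with the spare edges.

We first claim that a.a.s., for every vertex set $V$ of $K$ with at most $\delta n$ points, some set of edges of $K$ meets the demands on $V$ exactly. Take a minimal counterexample. The induced graph $K[V]$ is connected. It has minimum degree at least $2$, since a vertex can accommodate any one prescribed edge. It is not a cycle, by the assignment used in a repair.

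Take a maximal path in $K[V]$ whose internal vertices have degree $2$ there. If it has internal vertices, minimality gives a solution on the rest of $V$, which prescribes the two end edges. An internal vertex always permits exactly one of its two path edges. It forbids taking both only if $b=1$, and forbids taking neither only if $d=b+1$. Plain alternation must fail, and so must alternation with one repetition at any internal vertex. Hence the path is a chain.

Thus $K[V]$ arises from a pseudograph of minimum degree at least $3$ by inserting links. Its excess is at least a third of its complexity, contrary to Lemma~\ref{lem:links}. This proves the claim.

A \emph{partial factor} has degree at most $b$ at each vertex. Its \emph{deficiency} is the total unmet demand, which is even. Applying Lemma~\ref{lem:shrink} to $K$ with arbitrarily small $\eps$ shows that $K$ a.a.s.\ has a partial factor of deficiency $o(n)$.

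Add the spare edges one by one. Suppose that a maximum partial factor of the current graph is deficient, and single out one unit of deficiency. Let $Y$ be the set of vertices to which this unit can be moved by changing the partial factor, keeping the other units in place. We show that $|Y|=\Omega(n)$.

Otherwise $Y$ and its neighbours in $K$ have at most $\delta n$ points, since $\sum d_v^2=O(n)$. Let $F$ meet their demands. Among the partial factors just considered, choose $M$ with $|M\cap F|$ largest, and let the unit be at $y$. There is an edge $yw\in F\setminus M$. Since $M$ is maximum, $w$ is saturated, so there is an edge $wz\in M\setminus F$. Exchanging the two edges moves the unit to $z$ and increases $|M\cap F|$, a contradiction.

Moving two units in turn gives $\Omega(n^2)$ pairs of vertices whose addition as an edge lowers the deficiency. So each spare edge lowers it with probability $\Omega(1)$, and a.a.s.\ it reaches $0$.
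\end{proof}

\subsection{Joining the cycles}

\begin{proof}[Proof of Proposition~\ref{prop:ham}]
Shrink the remnant to $K$, with $\eps$ small. By the Poisson limit for short cycles, with probability $1-O(\sqrt\eps)-o(1)$ the vertices of demand $2$ in $K$ span no cycle. Assume this. We show that the required factor then exists a.a.s., which suffices because $\eps$ is arbitrary.

By Lemma~\ref{lem:factor}, choose a factor $F$ of $K$, depending only on $K$. Its components are $\Theta(n)$ paths, each of which is a link. A \emph{switch} is a cycle, alternating between $F$ and other edges, which uses exactly one edge from each of $\ell\ge2$ of these paths. Spare edges are allowed. Flipping a switch turns these paths into $\ell$ new paths. The old and new pairings of their $2\ell$ ends together form one cycle.

\smallskip
\emph{Claim.} There is $L=O(\log^2n)$ such that a.a.s.\ the following holds. For every set $\mathcal B$ of at most $\log^{10}n$ paths of $F$, all but $n^{0.7}$ paths belong to a switch that uses at most $L$ paths and avoids $\mathcal B$.

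\smallskip
Take an edge of a path outside $\mathcal B$, and mark that path as visited. We grow an alternating tree from each end of the edge, the ends being the first \emph{tips}.

A \emph{move} from a vertex follows an edge of $K$ outside $F$ and then an edge of $F$, and marks the path entered as visited. To \emph{extend} a tip, make moves for as long as the move is unique. At the first choice, make two different moves, whose ends are two new tips. The two moves may share their first edge. Abandon the extension if it enters a path that was already visited or lies in $\mathcal B$.

A move is unique only if it starts at a vertex with $d=b+1$ and passes through one with $b=1$. So an extension consists of a chain and at most four more edges. We aim to keep exactly $N_r=\lceil(3/2)^r\rceil$ tips on each side after $r$ levels of extensions. Choose $r_0=O(\log\log n)$ with $N_{r_0}\ge\log^{11}n$.

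Suppose that an extension is abandoned in the first $r_0$ levels. Then the starting edge lies in a connected subgraph of complexity $O(r_0)$ containing a cycle, or is joined to an end of a path in $\mathcal B$ by a path of complexity $O(r_0)$. By Lemma~\ref{lem:links}, a.a.s.\ the first alternative concerns $n^{o(1)}$ starting edges.

The same lemma shows that a.a.s.\ only $n^{1+o(1)}$ pairs of vertices are joined by paths of complexity $O(r_0)$. Any two vertices so joined to a common vertex form such a pair, with a larger implicit constant. Hence each vertex is so joined to at most $n^{1/2+o(1)}$ others. Altogether, at most $n^{0.7}$ starting paths fail by level $r_0$.

For $r\ge r_0$, take all edges traversed up to and including the extensions from level $r$. Add the paths of $F$ at which extensions were abandoned. This connected graph has complexity $O(N_r)$. Apart from first arrivals at paths in $\mathcal B$, each abandonment uses an edge closing a cycle, and such an edge causes at most two abandonments.

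By Lemma~\ref{lem:links} with small $\alpha$, there are at most $N_r/5$ abandonments. So each side has at least $8N_r/5\ge N_{r+1}$ new tips. We continue until $N_r\ge n^{0.6}$.

With probability $1-\exp(-\Omega(n^{0.2}))$, a spare edge joins the two sets of tips. It closes a switch of length $O(\log^2n)$. A union bound over the starting path and $\mathcal B$ proves the claim.

\smallskip
The joint distribution of $K$ and its spare edges is invariant under permutations of the vertices of demand $1$. We may therefore take the current matching $\tau$ to be uniform and independent of them. Then $F\cup\tau$ has $O(\log n)$ cycles in expectation, and a.a.s.\ at most $\log^2n$.

Regard each cycle as a ring of \emph{slots}, one for each of its paths. Given the sizes of the rings, the paths fill the slots uniformly, with independent uniform orientations. Let $\mathcal B$ be the set of paths whose slots have been revealed.

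A \emph{trial} at a ring reveals the path in one unrevealed slot, takes a switch through it that avoids $\mathcal B$, and reveals the slots and orientations of the other paths of the switch. We make $O(\log^7n)$ trials, so a.a.s.\ the claim supplies all the switches.

First make one trial at each ring with fewer than $n^{0.1}$ slots, and flip the switch. With probability $1-n^{-0.9+o(1)}$, the other slots lie in rings with at least $n^{0.1}$ slots, and no two are within distance $n^{0.1}$. Each new ring then contains a segment from these rings, and so has at least $n^{0.1}$ slots. After these trials, all rings are this long, and there are $O(\log^4n)$ of them.

While more than one ring remains, make a trial at a smallest ring. Flip the switch only if this merges all the rings it meets into one. With probability at least $1/2-o(1)$, the switch meets another ring.

Condition on the set of its $\ell$ slots. Their $2\ell$ ends carry two pairings: $\pi$, across the slots, and $\sigma$, along the intervening segments. The pairing $\pi'$ after the flip is uniform among the $\prod_{j=2}^\ell(2j-2)$ pairings for which $\pi\cup\pi'$ is one cycle.

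Build $\pi'$ one pair at a time, without closing a cycle with either $\pi$ or $\sigma$ before the last step. When $j\ge2$ pairs remain, a given end has at least $2j-3$ possible partners. So $\sigma\cup\pi'$ is one cycle with probability at least
\[
\prod_{j=2}^\ell\frac{2j-3}{2j-2}\ge\frac1{2\ell-1}.
\]
Each trial thus reduces the number of rings with probability at least $1/(5L)$. After $\log^7n$ trials, a.a.s.\ only one is left.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:structure}}\label{sec:proof}

We first check that $\gamma$ is well defined. Suppose that $c(\gamma)=c(\gamma')$, and let $2m/n$ tend to this value. By Proposition~\ref{prop:stop} and Lemma~\ref{lem:cycles}, the final position of a random admissible pairing converges in probability to both $\xi_*(\gamma)$ and $\xi_*(\gamma')$. Hence the two triples $(\beta,\gamma,\nu)$ are proportional. The mean degree of a random monomial of $\Zh$ increases strictly under scaling, so the triples are equal.

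Thus the continuous function $c(\gamma)$ is injective. As $\gamma\to0$, we have $\beta\to1$, $\nu\to1/2$ and $c\to5/2$. Also $c\ge q\ge\gamma$. So it is an increasing bijection onto $(5/2,\infty)$.

Now let $c(\gamma)=2m/n$. By Lemmas~\ref{lem:label} and~\ref{lem:typical}, all but a negligible weight of admissible pairings are acyclic labelled pairings with $\kk/n$ near $\mu$. By Lemmas~\ref{lem:cycles} and~\ref{lem:sum}, the number of clean $(n,m)$-graphs is asymptotic to the expression in Theorem~\ref{thm:main}. The total weight of admissible pairings has the same order, and almost all of it has a nondegenerate remnant.

A Hamiltonian graph is admissible and has no isolated odd cycle in its remnant. A cycle of forced edges would be the whole Hamilton cycle, leaving an empty remnant. So a Hamiltonian graph with a nonempty remnant is clean.

Conversely, condition a random admissible pairing on all its decided edges. Replacing the remnant by any other with the same vertices, demands and number of edges does not change the reduction. So it is a random remnant in the sense of Section~\ref{sec:ham}.

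If there is no forced cycle, the forced edges form paths. These cover all vertices outside the remnant and join its vertices of demand $1$ in a matching $\tau$. By Proposition~\ref{prop:ham}, the probability that the remnant is good but has no factor completing these paths to a Hamilton cycle is $o(1)$. A clean graph has a good remnant, so almost all clean graphs are Hamiltonian. Both theorems follow. \qed

\section{Enumeration of graphs with a $2$-factor}

\begin{thm}
In the range of Theorem~\ref{thm:main}, the number of $(n,m)$-graphs with a $2$-factor is asymptotic to $H(n,m)/P(\gamma)$, where
\[
P(\gamma)=\sqrt{\frac{e^\gamma-1-\gamma}{\beta\kappa^2}}\exp\left(\frac1{2\kappa}+\frac{2e^\gamma-1}{4\kappa^2}\right).
\]
Thus a uniformly random such graph is Hamiltonian with probability $P(\gamma)+o(1)$.
\end{thm}

\begin{proof}
A graph has a $2$-factor exactly when it is admissible and its remnant has a factor. By Lemma~\ref{lem:factor} and the argument of Section~\ref{sec:proof}, we may count instead the admissible simple graphs whose remnant has no isolated odd cycle. The only change in Lemma~\ref{lem:cycles} is that forced cycles of length at least $3$ are now allowed. This removes the factor~\eqref{forced}, which is $P(\gamma)$.
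\end{proof}

\end{document}
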